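\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Optimal concavity of eigenfunctions]{Balls and optimal concavity for first eigenfunctions: on a conjecture of Lindqvist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{First eigenfunction, $p$-Laplacian, power concave functions, overdetermined problems}
\subjclass{35P30, 35J92, 35N25, 35B50}

\begin{abstract}
Lindqvist conjectured that, among convex domains, the ball maximizes the concavity exponent of the first Dirichlet eigenfunction of the $p$-Laplacian. We prove the conjecture in the plane for every $p>1$, and we show that discs are the only maximizers. We also show that, for every $p>2$, it is false in all sufficiently large dimensions.
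\end{abstract}

\maketitle

\section{Introduction}
Let $n\ge2$, $p\in(1,\infty)$, and let $\Omega\subset\R^n$ be a bounded convex domain. The first Dirichlet eigenvalue of the $p$-Laplacian in $\Omega$ is
$$
\lambda=\lambda(\Omega)=\min\Big\{\int_\Omega|\nabla v|^p\,dx\,:\,v\in W^{1,p}_0(\Omega),\ \int_\Omega|v|^p\,dx=1\Big\}.
$$
The minimizers are multiples of the \emph{first eigenfunction}, the unique solution of
\begin{equation}\label{pb}
\begin{cases}
-\dv(|\nabla u|^{p-2}\nabla u)=\lambda u^{p-1},\quad u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,\\
\max u=1.
\end{cases}
\end{equation}

The function $u$ is log-concave. This is due to Brascamp and Lieb \cite{BL} for $p=2$ and to Sakaguchi \cite{Sak} in general; for refinements when $p=2$ see \cite{AC,CrFr,QSW}. How much better than log-concave $u$ is can be measured by the \emph{concavity exponent}
$$
\alpha_p(\Omega)=\sup\{\alpha\ge0\,:\,u^\alpha\text{ is concave in }\Omega\},
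$$
which is invariant under similarities. Lindqvist \cite{Lin} found that the exponent of the unit ball $B^n$ exceeds $1/n$, and conjectured that no convex domain has a larger exponent than the ball.

The same question has been answered for two related problems. For the $p$-capacitary potential, Salani \cite{Sal} proved that the exponent of the ball is attained by balls only. For the torsion function all ellipsoids have the same exponent, and Henrot, Nitsch, Salani and Trombetti \cite{HNST} characterized them by a stronger concavity property. In both problems the extremal solutions are explicit and have homothetic level sets. For eigenfunctions there is no such homogeneity to exploit: in the ball, the Hessian of the optimal power of $u$ degenerates only on an interior sphere. As far as we know, the conjecture has remained open in every case, including $n=p=2$.

We show that the answer depends on the dimension. In the plane the conjecture holds, and optimal concavity characterizes discs.

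\begin{theorem}\label{main}
Let $p\in(1,\infty)$ and let $\Omega\subset\R^2$ be a bounded convex domain. Then $\alpha_p(\Omega)\le\alpha_p(B^2)$, and equality holds if and only if $\Omega$ is a disc.
\end{theorem}

In high dimension the ball can be far from optimal.

\begin{theorem}\label{counter}
Let $p>2$ and $\beta<p-1$. For all sufficiently large $n$ there is a bounded convex domain $\Omega\subset\R^n$, the product of an $(n-2)$-dimensional ball and a disc, such that
$$
\alpha_p(\Omega)>\beta\,\alpha_p(B^n).
$$
In particular, Lindqvist's conjecture is false for $p>2$ and $n\ge n_0(p)$.
\end{theorem}

Our argument gives no explicit value of $n_0(p)$. We do not decide the conjecture for $n\ge3$ when $p\le2$, nor for $3\le n<n_0(p)$ when $p>2$.

The proofs rest on three ingredients:\\
- a formula for $\alpha_p(\Omega)$ in terms of the Legendre transform of $-\log u$, see \eqref{alpha};\\
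- the equations obtained by differentiating this transform along dilations, see \eqref{first} and \eqref{second};\\
- some information on the radial solution, see Lemma \ref{ball}.
\medskip

Theorem \ref{main} comes from a more precise statement, in which concavity is required along a single curve. At a point $x$ where $\nabla u\ne0$, set
$$
\alpha_u(x)=\sup\{\alpha>0\,:\,D^2(u^\alpha)(x)\le0\}.
$$

\begin{theorem}\label{curve}
Let $\Omega\subset\R^2$ be a bounded convex domain, and let $u_B$ be the first eigenfunction of a disc $B$ with $\lambda(B)=\lambda(\Omega)$. Fix $y>0$, and let $\alpha$ be the value of $\alpha_{u_B}$ on the circle $\{|\nabla u_B|=y\,u_B\}$. If $\alpha_u\ge\alpha$ on the curve $\{|\nabla u|=y\,u\}$, then $\Omega$ is a disc.
\end{theorem}

This is an overdetermined problem in which the extra condition is an inequality on second derivatives. We solve it with a function of $u$ and $|\nabla u|$ which is constant in the radial case, in the tradition of \cite{Wei,PP}. The dimension enters through the classical fact that first derivatives of solutions of $\sum a_{ij}\psi_{ij}=0$ in two variables obey the maximum principle, see \cite[Chapter 12]{GT}. A related comparison with radial solutions is used for planar overdetermined problems in \cite{Mira}.

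Section 2 collects the notation and the three ingredients. Theorems \ref{curve}, \ref{main} and \ref{counter} are proved in Sections 3, 4 and 5 respectively.

\section{Preliminaries}

\subsection{Basic notation.}
We write $B^k_L$ for the open ball of $\R^k$ with centre $0$ and radius $L$, and $H_E$ for the support function of a bounded convex set $E$. For $\xi\ne0$ we set
$$
A(\xi)=|\xi|^{p-2}\Big(I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\Big),\qquad f(\xi)=\lambda+(p-1)|\xi|^p.
$$
The matrix $A(\xi)$ is positive definite.

We use the standard theory of equations of $p$-Laplace type: the Harnack inequality, H\"older estimates up to Lipschitz boundaries, H\"older estimates for the gradient in the interior and up to smooth parts of the boundary, and Hopf's lemma; see \cite{Tru,Tol,Lie}. In particular $u\in C(\overline\Omega)\cap C^1(\Omega)$, and $u$ is real analytic where $\nabla u\neq0$.

\subsection{Ingredient 1: the Legendre transform of $-\log u$.}
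The function $w=-\log u$ is convex (by \cite{Sak} for smooth $\Omega$, and by approximation in general). It tends to $+\infty$ at $\partial\Omega$, so $\nabla w(\Omega)=\R^n$. Its critical set is the compact convex set $K=\{u=1\}$, which has empty interior because $\lambda>0$. In the connected set $\Omega\setminus K$, equation \eqref{pb} becomes
\begin{equation}\label{eqw}
\tr\big(A(\nabla w)D^2w\big)=f(\nabla w).
\end{equation}
We need the following case of the constant rank theorem of Bian and Guan, which goes back to \cite{CaFr,KL}.

\begin{theorem}[\cite{BG}]\label{rank}
Let $w$ be a smooth solution of $\tr(a(\nabla w)D^2w)=b(\nabla w)$ in a connected open set. Assume that $a$ and $b$ are smooth, and $a$ is positive definite, near the range of $\nabla w$. If $D^2w\ge0$, then $D^2w$ has constant rank.
\end{theorem}

By Sard's theorem $D^2w$ is invertible somewhere, hence everywhere, in $\Omega\setminus K$. Therefore $\nabla w$ is an analytic diffeomorphism of $\Omega\setminus K$ onto $\R^n\setminus\{0\}$. Its inverse is the gradient of
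$$
h(\xi)=\max_{x\in\Omega}\big(\langle\xi,x\rangle-w(x)\big).
$$
The function $h$ is convex in $\R^n$ and analytic away from $0$. Moreover $h(0)=0$ and, uniformly for $|\xi|=1$,
\begin{equation}\label{limits}
\lim_{s\to0^+}\frac{h(s\xi)}s=H_K(\xi),\qquad \lim_{s\to\infty}\frac{h(s\xi)}s=H_\Omega(\xi).
\end{equation}
With $M=(D^2h)^{-1}$, equation \eqref{eqw} reads
\begin{equation}\label{eqh}
\tr(AM)=f\qquad\text{in }\R^n\setminus\{0\}.
\end{equation}
We set
$$
\eta=\langle\xi,\nabla h\rangle,\qquad W=\eta-h=w(\nabla h),\qquad m=\langle D^2h\,\xi,\xi\rangle=\langle\xi,\nabla W\rangle .
$$
Both $\eta$ and $W$ extend continuously by $0$ at the origin.

For $\alpha>0$, the inequality $D^2(u^\alpha)\le0$ means $D^2w\ge\alpha\nabla w\otimes\nabla w$. Outside $K$ this is equivalent to $\alpha\langle(D^2w)^{-1}\nabla w,\nabla w\rangle\le1$. Since $u^\alpha$ is $C^1$ and is constant on the convex set $K$, we obtain
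\begin{equation}\label{alpha}
\frac1{\alpha_u(x)}=m(\nabla w(x)),\qquad \frac1{\alpha_p(\Omega)}=\sup_{\xi\ne0}m(\xi).
\end{equation}

\subsection{Ingredient 2: differentiation along dilations.}
For $s>0$, the function $h_s(\xi)=h(s\xi)$ satisfies
\begin{equation}\label{hs}
\tr\big(A\,(D^2h_s)^{-1}\big)=f_s:=\lambda s^{-p}+(p-1)|\xi|^p.
\end{equation}
Its first and second derivatives with respect to $s$ at $s=1$ are $\eta$ and $m$. Consider the elliptic operator $\cL\phi=\tr(MAM\,D^2\phi)$ in $\R^n\setminus\{0\}$. From \eqref{hs} and its first two derivatives we get
\begin{gather}
\cL h=f,\qquad \cL\eta=p\lambda,\qquad \cL W=(p-1)(\lambda-|\xi|^p),\label{first}\\
\cL m=2\tr\big(AM\,D^2\eta\,M\,D^2\eta\,M\big)-p(p+1)\lambda.\label{second}
\end{gather}

As we have no a priori control of $m$ at $0$ or at infinity, we also use the second differences $m_\eps=\eps^{-2}(h_{1+\eps}+h_{1-\eps}-2h)$. They are continuous in $\R^n$, vanish at $0$, and are $o(|\xi|)$ at infinity by \eqref{limits}. They tend to $m$ locally uniformly in $\R^n\setminus\{0\}$. The Cauchy--Schwarz inequality for matrices gives $\tr(AM)^2\le f_s\,\cL h_s$, that is
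$$
\cL(h_s-h)\ge f-f_s+\frac{(f-f_s)^2}{f_s}.
$$
Since $f-f_s=\lambda(1-s^{-p})$, it follows that
\begin{equation}\label{diff}
\cL m_\eps\ge\frac{2p^2\lambda^2}{f}-p(p+1)\lambda-o(1)\qquad\text{as }\eps\to0,
\end{equation}
uniformly in $\R^n\setminus\{0\}$.

\subsection{Ingredient 3: the ball.}
Quantities relative to a ball centred at the origin carry the subscript $B$.

\begin{lemma}\label{ball}
The function $m_B$ attains its supremum in $\R^n\setminus\{0\}$, and
$$
\liminf_{n\to\infty}\frac{\max m_B}{n}\ge\frac{p-1}{4p}.
$$
\end{lemma}

\begin{proof}
By scaling assume $\lambda=1$. Let $y=|\xi|$ and $r(y)=|\nabla h_B(\xi)|$. Then $m_B=y^2r'$, and \eqref{eqh} becomes
\begin{equation}\label{ode}
\frac{(p-1)y^{p-2}}{r'}=\frac{(p-1)y^p}{m_B}=f-\frac{(n-1)y^{p-1}}r .
\end{equation}
Integrating \eqref{pb} over small balls shows that $y^{p-1}/r\to1/n$ as $y\to0$, so $m_B\to0$. As $y\to\infty$, $r$ tends to the radius of the ball, so $m_B\to1$ and $m_B>1$ for large $y$. Hence the supremum is attained.

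Let $\varrho=y^{p-1}/f$, so that $\varrho'=(p-1)y^{p-2}(1-y^p)/f^2$. We claim that
$$
(n-1)\varrho<r<(n+p+1)\varrho\qquad\text{for }0<y^p\le1/2 .
$$
The first inequality follows from \eqref{ode}. The second holds for small $y$. At a first point of equality, \eqref{ode} and the bound $f\le(p+1)(1-y^p)$ would give
$$
r'=\frac{(n+p+1)(p-1)y^{p-2}}{(p+2)f}<(n+p+1)\varrho',
$$
which is impossible. Thus $r/n\to\varrho$ in this range. At $y^p=1/(p+1)$ we have $y^2\varrho'=(p-1)/(4p)$. The conclusion follows from the mean value theorem, applied on short intervals around this point.
\end{proof}

\section{Proof of Theorem \ref{curve}}
Take $B$ centred at the origin. The set $K$ is a point or a segment. After translating $\Omega$, we may assume that $0$ is an extreme point of $K$. Then there is a unit vector $e$ such that $H_K=0$ in the half-plane $\Pi=\{\langle\xi,e\rangle\ge0\}$. Set
$$
\psi=h-h_B,\qquad \chi=\langle\xi,\nabla\psi\rangle-\psi=W-W_B .
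$$
The function $\chi$ is continuous in $\R^2$ and $\chi(0)=0$. By \eqref{alpha}, the assumption of the theorem says that
\begin{equation}\label{neumann}
\langle\xi,\nabla\chi\rangle=m-m_B\le0\qquad\text{on }\partial B^2_y .
\end{equation}

Since $h$ and $h_B$ solve the same equation \eqref{eqh}, we have
\begin{equation}\label{lin}
\sum_{i,j} a_{ij}\psi_{ij}=0\qquad\text{in }\R^2\setminus\{0\},
\end{equation}
where
$$
(a_{ij})=\int_0^1R_t^{-1}AR_t^{-1}\,dt,\qquad R_t=tD^2h+(1-t)D^2h_B,
$$
is smooth and positive definite. Now $\nabla\chi=D^2\psi\,\xi$. Hence, in an orthonormal frame whose first vector is $\xi/|\xi|$, we have $\psi_{11}=\chi_1/|\xi|$ and $\psi_{12}=\chi_2/|\xi|$. In the plane only $\psi_{22}$ remains, and it is determined by \eqref{lin}. Therefore
\begin{equation}\label{hess}
|D^2\psi|\le c\,|\nabla\chi|,
\end{equation}
with $c$ locally bounded in $\R^2\setminus\{0\}$. Differentiating \eqref{lin}, we find
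$$
\sum_{i,j}a_{ij}\chi_{ij}=\sum_{i,j}a_{ij}\big(\psi_{ij}+\langle\xi,\nabla\psi_{ij}\rangle\big)=-\sum_{i,j}\langle\xi,\nabla a_{ij}\rangle\,\psi_{ij}.
$$
By \eqref{hess}, the right-hand side has the form $\langle b,\nabla\chi\rangle$ with $b$ locally bounded. So the strong maximum principle and Hopf's lemma apply to $\chi$ away from the origin.

Suppose that $\chi$ is not constant in $B^2_y$. Its maximum over the closed disc is not attained in $B^2_y\setminus\{0\}$ and, by \eqref{neumann}, it is not attained on $\partial B^2_y$. Hence $\chi<0$ for $0<|\xi|\le y$. Next observe that
$$
\frac{d}{ds}\frac{\psi(s\xi)}s=\frac{\chi(s\xi)}{s^2},
$$
while $\psi(s\xi)/s\to0$ as $s\to0^+$ for $\xi\in\Pi$, by \eqref{limits}. It follows that $\psi<0$ at every point of the closed half-disc $\Pi\cap\overline{B^2_y}$ other than $0$.

For small $\delta>0$, the function $\psi+\delta\langle\xi,e\rangle$ is then nonpositive on the boundary of this half-disc. It is positive at $se$ for small $s>0$, because $\psi(se)=o(s)$. As it solves \eqref{lin}, this contradicts the maximum principle.

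So $\chi$ is constant in $B^2_y$. By \eqref{hess} and analyticity, $\psi$ is linear in $\R^2$. Taking Legendre transforms, we see that $w$ is a translate of $w_B$, and thus $\Omega$ is a translate of $B$.\qed

\section{Proof of Theorem \ref{main}}
Let $B$ be a disc with $\lambda(B)=\lambda(\Omega)$. By Lemma \ref{ball} and \eqref{alpha}, there is $y>0$ such that $\alpha_{u_B}=\alpha_p(B^2)$ on the circle $\{|\nabla u_B|=y\,u_B\}$. If $\alpha_p(\Omega)\ge\alpha_p(B^2)$, then $\alpha_u\ge\alpha_p(B^2)$ wherever $\nabla u\ne0$. Theorem \ref{curve} then shows that $\Omega$ is a disc.\qed

\section{Proof of Theorem \ref{counter}}
Fix $p>2$. For $N\ge8p$ and $k\ge2$, let
$$
\Omega_{N,k}=B^k_L\times B^2,\qquad L=Nk,\qquad n=k+2,
$$
and put
$$
\mu_N=\limsup_{k\to\infty}\frac1{k\,\alpha_p(\Omega_{N,k})}=\limsup_{k\to\infty}\frac{\sup m}k .
$$
In view of Lemma \ref{ball}, it is enough to prove that
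\begin{equation}\label{goal}
\limsup_{N\to\infty}\mu_N\le\frac1{4p}.
\end{equation}
We fix $N$ with $\mu_N>1/(4p)$, and we let $k\to\infty$ along a sequence realizing $\mu_N$, passing to subsequences when needed. The letters $c,C$, with or without subscripts, denote positive constants depending only on $p$.

Points of $\Omega_{N,k}$ are written $(x',z)$, with $r=|x'|$ and $\sigma=|z|$. By uniqueness and log-concavity, $u$ is a nonincreasing function of $r$ and $\sigma$. In particular $w(0)=0$, so $h\ge0$ and
\begin{equation}\label{Wbound}
0\le W\le\eta\le2L|\xi| .
\end{equation}
Let $\lambda_0=\lambda(B^2)$. The test function $k-|x'|$ gives $\lambda(B^k_k)\le(1-1/k)^{-k}\le4$. Slicing, and testing with a product of eigenfunctions, we get $\lambda_0^{1/p}\le\lambda^{1/p}\le\lambda_0^{1/p}+4/N$. Hence
\begin{equation}\label{lambda}
\lambda_0\le\lambda\le\lambda_0+C/N .
\end{equation}

\subsection*{Step 1: an almost maximum point of $m$.}
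Consider the convex decreasing function
$$
\Theta(t)=C_1L\,(Q+t/L)^{1-p},\qquad t\ge0 .
$$
By \eqref{first}, $\cL\Theta(W)\ge(p-1)|\Theta'(W)|(|\xi|^p-\lambda)$. If $Q^p\ge2\lambda$ and $|\xi|\ge Q$, then by \eqref{Wbound} this is at least $C_1(p-1)^23^{-p}/2$. We choose $C_1$ so that this number exceeds $p(p+1)\lambda+1$. We then fix $Q=Q(p,N)$ so large that
$$
Q^p\ge2\lambda,\qquad |\Theta'|\le1,\qquad \Theta(0)\le k/N .
$$
In particular $\cL\Theta(W)\ge-(p-1)\lambda$ everywhere. Moreover
$$
\frac{2p^2\lambda^2}f-p(p+1)\lambda-(p-1)\lambda\longrightarrow(p-1)^2\lambda>0\qquad\text{as }\xi\to0 .
$$
By \eqref{diff} there is therefore $c_0>0$ such that, for small $\eps,\tau>0$,
$$
\cL\big(m_\eps+\Theta(W)-\tau\eta\big)>0\qquad\text{if }0<|\xi|<c_0\text{ or }|\xi|>Q .
$$
The function in brackets is continuous in $\R^n$. It tends to $-\infty$ at infinity, by \eqref{limits} and $\eta\ge h$. So it attains its maximum at $0$ or in the shell $S=\{c_0\le|\xi|\le Q\}$. Letting $\eps,\tau\to0$, we obtain
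$$
m+\Theta(W)\le\max\Big\{\Theta(0),\ \max_S\big(m+\Theta(W)\big)\Big\}.
$$
For large $k$ we have $\sup m>\Theta(0)$, so $m+\Theta(W)$ has a global maximum point $\xi^k\in S$. We may assume that $m(\xi^k)/k$ has a limit $\ell$, and then
\begin{equation}\label{ell}
\ell\ge\mu_N-\frac1N\ge\frac1{8p}.
\end{equation}

\subsection*{Step 2: the position of this point.}
The function $h$ depends only on the lengths $\rho_1,\rho_2$ of the components of $\xi$ in $\R^k$ and $\R^2$, and $\partial_{\rho_1}h=r$, $\partial_{\rho_2}h=\sigma$. At $\xi^k$ we have $\cL(m+\Theta(W))\le0$, so \eqref{second} gives
$$
\tr\big(AM\,D^2\eta\,M\,D^2\eta\,M\big)\le C .
$$
If $\rho_1>0$, the $k-1$ directions of $\R^k$ orthogonal to $\xi$ are common eigenvectors of $A$, $M$ and $D^2\eta$, with eigenvalues $|\xi|^{p-2}$, $\rho_1/r$ and $\partial_{\rho_1}\eta/\rho_1$. The remaining block gives a nonnegative contribution to the trace. Hence
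$$
(k-1)\,c_0^{p-2}\rho_1\,(\partial_{\rho_1}\eta)^2\le Cr^3 .
$$
In the same way $\rho_2(\partial_{\rho_2}\eta)^2\le C\sigma^3\le C$. Therefore, at $\xi^k$,
$$
m\le m+\eta=\rho_1\partial_{\rho_1}\eta+\rho_2\partial_{\rho_2}\eta\le C\big(\rho_1r^3/k\big)^{1/2}+CQ^{1/2}.
$$
Recall that $\rho_1\le Q$ and $r\le Nk$. We conclude that $\ell<\infty$. Moreover, by \eqref{ell}, the point $x_k=\nabla h(\xi^k)$ and its coordinate $r_k$ satisfy
\begin{equation}\label{away}
\partial_rw(x_k)\ge\delta,\qquad r_k\ge\delta k,
\end{equation}
with $\delta>0$ independent of $k$.

\subsection*{Step 3: the limit of the eigenfunctions.}
From now on we regard all functions, including $m=\langle(D^2w)^{-1}\nabla w,\nabla w\rangle$, as functions of the three variables $(t,z)$, where
$$
t=r-r_k',\qquad r_k'=\min\{r_k,L-1\}.
$$
The formula for $m$ remains valid with the gradient and Hessian taken in these variables. Let $u_k$ be the multiple of $u$ with $u_k(0,0)=1$, and let $w_k=-\log u_k$. Then
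\begin{equation}\label{reduced}
-\dv\big(\omega_k|\nabla u_k|^{p-2}\nabla u_k\big)=\lambda\,\omega_ku_k^{p-1},\qquad \omega_k=(1+t/r_k')^{k-1}.
\end{equation}
By \eqref{away} we may assume that $k/r'_k\to\kappa\in(0,\infty)$, so that $\omega_k\to e^{\kappa t}$ locally with all derivatives. We may also assume that $L-r_k'\to T\in[1,\infty]$ and that the eigenvalues converge; their limit is still denoted by $\lambda$.

By the Harnack inequality and monotonicity, the $u_k$ are locally uniformly bounded. A subsequence converges, locally uniformly up to the boundary and in $C^1_{\rm loc}$, to a positive function $U$ in $Z=(-\infty,T)\times B^2$ which vanishes on $\partial Z$. The function $w_\infty=-\log U$ is convex and solves
\begin{equation}\label{limiteq}
\dv\big(|q|^{p-2}q\big)+\kappa|q|^{p-2}\partial_tw_\infty=\lambda+(p-1)|q|^p,\qquad q=\nabla w_\infty .
\end{equation}
By convexity $w_k(x_k)\le2Q$, so we may assume $x_k\to x_\infty\in Z$. Since $\partial_tw_\infty(x_\infty)\ge\delta$, the convergence is smooth near $x_\infty$. As $m(x_k)\to\infty$, the matrix $D^2w_\infty(x_\infty)$ is singular.

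The critical set of $w_\infty$ is convex, rotationally symmetric and without interior points. So it lies on the axis, or it is a closed disc inside a cross-section. In both cases its complement is connected. By Theorem \ref{rank} and Sard's theorem, $\nabla w_\infty(Z)$ has measure zero.

Let $a_-$ and $a_+$ be the limits of $\partial_tw_\infty(t,0)$ as $t\to-\infty$ and $t\to T$; note that $a_+=\infty$ if $T<\infty$. If the first component of $\zeta\in\R^3$ lies in $(a_-,a_+)$, then $w_\infty-\langle\zeta,\cdot\rangle$ attains its minimum, so $\zeta\in\nabla w_\infty(Z)$. Hence $a_-=a_+=:a$ and $T=\infty$. A convex function which is affine on a line is affine, with the same slope, on all parallel lines. Thus
$$
U=e^{-at}\varphi(\sigma),\qquad a\ge\delta,\qquad \varphi(0)=1 .
$$
We write $v=-\varphi'/\varphi$, so that $|q|^2=a^2+v^2$. The function $v$ increases from $0$ to $\infty$ on $[0,1)$. By Theorem \ref{rank} again, $D^2_zw_\infty>0$ everywhere.

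Since $a>0$, and by Hopf's lemma, $\nabla U\neq0$ in $\overline Z$. By the boundary gradient estimates, \eqref{reduced} is then uniformly elliptic on each compact subset of $\overline Z$ for large $k$. Since $p>2$, Schauder theory gives $u_k\to U$ in $C^3$ on such sets.

\subsection*{Step 4: the limit of the second derivatives.}
The function $\psi_k=\partial_tw_k$ is nondecreasing in $t$ and tends to $a$ locally uniformly in $\overline Z$. Let
$$
\mathcal M_k\phi=\omega_k^{-1}\dv\big(\omega_kA(\nabla u_k)\nabla\phi\big)+(p-1)\lambda u_k^{p-2}\phi
$$
be the linearization of \eqref{reduced}, so that $\mathcal M_ku_k=0$. Dividing \eqref{reduced} by $\omega_k$ and differentiating in $t$, we get, for every constant $d$,
\begin{equation}\label{jacobi}
\mathcal M_k\big(u_k(\psi_k-d)\big)=\frac{k-1}{r^2}\,|\nabla u_k|^{p-2}u_k\psi_k .
\end{equation}
The right-hand side is locally $O(1/k)$, and $u_k(\psi_k-d)$ vanishes on $\partial Z$. Set
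$$
\eps_k=\frac1k+\osc_{|t|\le1}\psi_k\longrightarrow0,\qquad \Psi_k=\frac{\psi_k-\psi_k(x_k)}{\eps_k}.
$$
The function $u_k(\psi_k-\min_{t=0}\psi_k)$ is nonnegative for $t\ge0$. Compare it with $u_k$ by the interior and boundary Harnack inequalities for linear equations with bounded right-hand side (see \cite{GT,CFMS}). For each $T'>1$ we obtain
$$
\sup_{1\le t\le T'}\psi_k-\min_{t=0}\psi_k=O\Big(\psi_k(1,0)-\min_{t=0}\psi_k+\frac1k\Big)=O(\eps_k).
$$
The same argument applies to $u_k(\max_{t=0}\psi_k-\psi_k)$ for $t\le0$. So the $\Psi_k$ are locally uniformly bounded in $\overline Z$.

By the Schauder estimates for $u_k\Psi_k$, we may assume that $\Psi_k\to\Psi$ in $C^1_{\rm loc}(\overline Z)$. We may also assume that $1/(k\eps_k)\to\theta$, and then
\begin{equation}\label{normal}
\theta+\osc_{|t|\le1}\Psi=1 .
\end{equation}
Multiply \eqref{jacobi} by $\omega_ku_k/\eps_k$ and pass to the limit. With $\gamma=\kappa-pa$, we find
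\begin{equation}\label{Psi}
\dv\big(e^{\gamma t}\varphi^pA(q)\nabla\Psi\big)=\theta\kappa^2a\,e^{\gamma t}\varphi^p|q|^{p-2}.
\end{equation}

The first row of $D^2w_k$ is $\eps_k\nabla\Psi_k$, and $D^2_zw_k$ has a positive definite limit. Inverting $D^2w_k$ by blocks gives
$$
\frac1{\eps_k\,m}\longrightarrow\frac{\partial_t\Psi}{a^2}\qquad\text{locally uniformly in }Z .
$$
In particular
\begin{equation}\label{b}
b:=\partial_t\Psi(x_\infty)=\theta a^2/\ell .
\end{equation}
Since $x_k$ maximizes $m+\Theta(w)$ and $|\Theta'|\le1$, we have $m\le m(x_k)+O(1)$ on compact subsets of $Z$. As $m(x_k)\to\infty$, it follows that $\partial_t\Psi\ge b$ in $Z$. But $\partial_t\Psi$ solves the homogeneous version of \eqref{Psi}. By the strong maximum principle, $\partial_t\Psi\equiv b$, that is
$$
\Psi=bt+g(\sigma).
$$

\subsection*{Step 5: conclusion.}
Let $F_t,F_\sigma$ be the components of $\varphi^pA(q)\nabla\Psi$ in the directions of $t$ and $\sigma$. They depend only on $\sigma$, and they vanish at $\sigma=1$ because $\varphi^p|q|^{p-2}=O(\varphi^2)$. Eliminating $g'$, we have
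$$
F_t=b\,E\,\varphi^p|q|^{p-2}+\frac{A_{t\sigma}}{A_{\sigma\sigma}}F_\sigma,\qquad E=\frac{p-1}{1+(p-2)v^2/|q|^2}\in[1,p-1].
$$
With $J(\sigma)=\exp\big(\gamma\int_0^\sigma A_{t\sigma}/A_{\sigma\sigma}\big)$, equation \eqref{Psi} becomes
\begin{equation}\label{cell}
(\sigma JF_\sigma)'=\big(\theta\kappa^2a-\gamma bE\big)\,\sigma J\varphi^p|q|^{p-2}.
\end{equation}
If $\theta=0$, then $b=0$ and $F_\sigma=0$. So $\Psi$ is constant, which contradicts \eqref{normal}. Hence $\theta>0$. Integrating \eqref{cell} over $(0,1)$ and using \eqref{b}, we obtain
\begin{equation}\label{formula}
\ell=\overline E\,\frac{a(\kappa-pa)}{\kappa^2}\le\frac{\overline E}{4p},
\end{equation}
where $\overline E$ is the mean of $E$ with respect to the measure $\sigma J\varphi^p|q|^{p-2}d\sigma$.

It remains to show that $\overline E$ is close to $1$ when $N$ is large. By \eqref{formula}, $\gamma>0$. Multiplying \eqref{limiteq} by $\sigma\varphi^p$ and integrating by parts gives
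\begin{equation}\label{energy}
\int_0^1\big(|q|^p+\gamma a|q|^{p-2}\big)\sigma\varphi^p\,d\sigma=\lambda\int_0^1\sigma\varphi^p\,d\sigma .
\end{equation}
Now $|q|^p\ge a^p+v^p$, and $\int_0^1v^p\sigma\varphi^p\,d\sigma\ge\lambda_0\int_0^1\sigma\varphi^p\,d\sigma$ by the definition of $\lambda_0$. With \eqref{lambda} this yields
$$
a^p\le\lambda-\lambda_0\le C/N .
$$
By \eqref{ell} and \eqref{formula}, $1/(8p)\le(p-1)a/\kappa$. Hence $0<\gamma\le\kappa\le C$, and so $c\le J\le C$.

On the interval where $1\le v\le2$ we have $\varphi\ge e^{-2}$, and $v'\le C$ by \eqref{limiteq} and convexity. This interval therefore has length at least $c$, and
$$
\int_0^1\sigma\varphi^p|q|^{p-2}\,d\sigma\ge c .
$$
Finally, let $s=\min\{2,p-2\}>0$. Since $|q|\ge a$,
$$
(E-1)|q|^{p-2}\le(p-2)a^2|q|^{p-4}\le(p-2)a^s(1+|q|^p).
$$
Using \eqref{energy} once more, we get $\overline E\le1+Ca^s$. Together with \eqref{ell} and \eqref{formula}, this gives
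$$
\mu_N\le\frac1{4p}+CN^{-s/p}+\frac1N ,
$$
and \eqref{goal} follows.\qed

\end{document}
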